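\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{coro}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\theoremstyle{remark}
\newtheorem{obs}{\sc Remark}[section]
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[A sharp Markov theorem on the unit circle]{A sharp Markov theorem on the unit circle without a fixed zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypothesis of a fixed zero from Markov's theorem for paraorthogonal polynomials on the unit circle. The resulting condition on the weight is independent of the degree, and it is necessary as well as sufficient. When the motion of one zero is prescribed, we also find the necessary and sufficient condition for measures whose mass moves with the parameter.
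\end{abstract}
\maketitle

\section{Introduction}

Let a weight $\omega$ depend on a real parameter $t$, and write
$$
h=\frac{1}{\omega}\frac{\partial\omega}{\partial t}.
$$
On the real line, the zeros of the orthogonal polynomials increase with $t$ whenever $h$ is an increasing function of the point. This is Markov's theorem \cite{M86} (see also \cite[Theorem 6.12.1]{S75}). Its counterpart for paraorthogonal polynomials on the unit circle (POPUC) is due to Castillo \cite[Theorem 3.1]{C22}, a special case having been proved by Lun \cite{L19}:
\begin{quote}
\em If the POPUC vanish at $e^{i\theta_0}$ for every $t$, and $h$ is strictly increasing on $(\theta_0,\theta_0+2\pi)$, then, under some regularity assumptions, their other zeros move strictly counterclockwise.
\end{quote}
A POPUC depends on the measure and on a unimodular number $b$. The fixed zero ties $b$ to the measure and to the degree, and the hypothesis on $h$ excludes every function that is continuous on the circle. A second result, \cite[Theorem 3.2]{C22}, trades the fixed zero for a pair of conjugate zeros. Gordillo-N\'u\~nez and Suzuki \cite{GS24} extended both theorems to moving point masses. They keep the same constraints on the zeros, and their sufficient conditions involve the zeros themselves. Criteria in terms of recurrence coefficients and eigenvectors are given in \cite{C19}.

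Here $b=b(t)$ is arbitrary and nothing is assumed about the zeros. Let $\tau=i\,\overline{b}\,b'$ be the angular velocity of $\overline b$. For measures supported on the whole circle, our main result (Theorem \ref{main}) takes the following form:
\begin{quote}
\em All the zeros move counterclockwise, in every degree and whatever positive factor independent of $t$ is inserted in the weight, if and only if
$$
h(\theta;t)+\frac{\tau(t)}{4}\,\theta
$$
is, outside a null set, a nondecreasing function of $\theta\in\mathbb R$.
\end{quote}
For an arbitrary support the exact condition is $h(\alpha)-h(\beta)\le\tau\tan((\beta-\alpha)/4)$ for $0<\beta-\alpha<2\pi$. Monotonicity with a fixed zero is a limiting case (Remark \ref{limit}).

Our second result (Theorem \ref{moving}) lets one zero move at a prescribed speed and lets the mass move too. It gives, in each degree, a necessary and sufficient condition in which the other zeros do not appear. It contains \cite[Theorem 3.1]{C22} together with a converse. In both results necessity refers to a class of measures; a single measure may have monotone zeros under weaker conditions.

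Section \ref{pre} collects the facts we use, Section \ref{results} contains the theorems and their consequences, and Section \ref{examples} applies them to particular weights.

\section{Preliminaries}\label{pre}

We write $z=e^{i\theta}$ and regard functions and sets on the unit circle $\mathbb S^1$ as $2\pi$-periodic in $\theta$. The standard facts recalled below can be found in \cite{JNT89,S05,S11}.

Fix $n\ge2$ and let $\mu$ be a finite positive measure on $\mathbb S^1$ with at least $n$ points in its support. For $j\le n-1$, let $Q_j$ and $q_j$ be its monic orthogonal and its orthonormal polynomials. Their zeros lie in the open unit disk $\mathbb D$. Put $q_j^*(z)=z^j\overline{q_j(1/\overline z)}$, and likewise for $Q_j$. The kernel $K_j(\zeta,z)=\sum_{k=0}^j\overline{q_k(\zeta)}q_k(z)$ reproduces the polynomials of degree at most $j$ and satisfies the Christoffel--Darboux formula
\begin{equation}\label{CD}
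(1-\overline\zeta z)K_j(\zeta,z)=\overline{q_j^*(\zeta)}\,q_j^*(z)-\overline{\zeta q_j(\zeta)}\,zq_j(z).
\end{equation}
The POPUC with parameter $b\in\mathbb S^1$ is
$$
P_n(z;b;\mu)=zQ_{n-1}(z)-\overline b\,Q_{n-1}^*(z).
$$
Its zeros $e^{i\varphi_j}$ are the solutions of $B(z)=\overline b$, where $B=zQ_{n-1}/Q^*_{n-1}$ is a Blaschke product of degree $n$. They are simple and lie on $\mathbb S^1$. There are numbers $\lambda_j>0$ such that the Szeg\H{o} quadrature formula
\begin{equation}\label{quad}
\int f\dd\mu=\sum_j\lambda_jf(\varphi_j)
\end{equation}
holds for all trigonometric polynomials $f$ of degree at most $n-1$.

For $\zeta\in\mathbb S^1$, formula \eqref{CD} has three consequences. The POPUC of degree $n$ vanishing at $\zeta$ is a multiple of $(z-\zeta)K_{n-1}(\zeta,z)$. The number $e^{-ij\psi/2}K_j(\zeta,\zeta e^{i\psi})$ is real for real $\psi$. Finally, the derivative of $\arg B(e^{i\theta})$ at $e^{i\theta}=\zeta$ is $K_{n-1}(\zeta,\zeta)/|q_{n-1}(\zeta)|^2$.

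The coefficients of $Q_{n-1}$ are smooth functions of the moments $\int e^{-ij\theta}\dd\mu$, $0\le j\le n-1$. Hence the zeros depend smoothly on these moments and on $b$, or alternatively on these moments and on one chosen zero. Suppose that the moments and $b$ are differentiable in $t$, and put $\tau=i\,\overline b\,b'$. On the circle, $\arg B=(2-n)\theta+2\arg Q_{n-1}$. Differentiating $B(\zeta)=\overline b$ at a zero $\zeta=e^{i\varphi(t)}$ therefore gives
\begin{equation}\label{vel}
\frac{K_{n-1}(\zeta,\zeta)}{|q_{n-1}(\zeta)|^2}\,\varphi'=\tau-\Lambda(\zeta),\qquad 
\Lambda(z)=2\Ima\frac{\partial_tQ_{n-1}(z)}{Q_{n-1}(z)}.
\end{equation}
Since $P_n(0)=-\overline b$, we also have
\begin{equation}\label{sum}
\sum_j\varphi_j'=\tau.
\end{equation}

For the converse statements we need the measure with masses $m_k>0$ at exactly $n$ points $z_k=e^{i\theta_k}$. Set $\Pi_k(z)=\prod_{l\ne k}(z-z_l)$ and $r_k=1/(m_k|\Pi_k(z_k)|^2)$. Any positive values of the $r_k$ can be obtained by choosing the masses. The polynomials $\sqrt{r_k}\,\Pi_k$ are orthonormal, so
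\begin{equation}\label{atomic}
K_{n-1}(\zeta,z)=\sum_{k=1}^n r_k\overline{\Pi_k(\zeta)}\,\Pi_k(z),\qquad
Q_{n-1}(z)=\frac{\sum_k r_k\Pi_k(z)}{\sum_k r_k}.
\end{equation}
The second formula follows from the first by comparing the coefficients of $\overline\zeta^{\,n-1}$.

\section{Main results}\label{results}

Up to and including Corollary \ref{comp}, $\mu$ has infinite support and $\mathrm d\mu_t=\omega(\theta;t)\dd\mu(\theta)$, with $t$ in an open interval. We assume that $\omega(\cdot;t)>0$ $\mu$-almost everywhere and that $t\mapsto\omega(\cdot;t)$ is differentiable as a map into $L^1(\mu)$. By dominated convergence, this holds under the hypotheses of \cite[Theorem 3.1]{C22}. Then $h=\partial_t\omega/\omega\in L^1(\mu_t)$. The parameter $b(t)$ is any differentiable function with values in $\mathbb S^1$.

We begin with a formula for the velocity of a zero that contains two free constants. As in Korous's comparison theorem \cite[Theorem 7.1.3]{S75}, the change in the orthogonal polynomial is expressed through the reproducing kernel.

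\begin{proposition}\label{formula}
Let $\zeta=e^{i\varphi}$ be a zero of $P_n(\cdot;b(t);\mu_t)$. For $\psi=\theta-\varphi\in[0,2\pi)$, define the real functions
$$
X=e^{-i(n-1)\psi/2}K_{n-1}(\zeta,e^{i\theta}),\qquad Y=e^{-i(n-2)\psi/2}K_{n-2}(\zeta,e^{i\theta}).
$$
Then, for all real $c$ and $R$,
\begin{equation}\label{key}
K_{n-1}(\zeta,\zeta)\,\varphi'=\int\big(\tau X^2+2AXY+\tau R^2Y^2\big)\dd\mu_t,
\end{equation}
where
$$
A=(h-c)\sin\frac\psi2-\tau\,\frac{1+R^2}{2}\cos\frac\psi2.
$$
\end{proposition}

\begin{proof}
Let $f$ be a fixed polynomial of degree at most $n-2$. Differentiating $\int Q_{n-1}\overline f\dd\mu_t=0$ gives
$$
\int(\partial_tQ_{n-1})\overline f\dd\mu_t=-\int h\,Q_{n-1}\overline f\dd\mu_t.
$$
At the given value of $t$, take $f=K_{n-2}(\zeta,\cdot)$. The left side becomes $\partial_tQ_{n-1}(\zeta)$, because $\partial_tQ_{n-1}$ has degree at most $n-2$. Since $\overline{q_{n-1}(\zeta)}q_{n-1}(z)=K_{n-1}(\zeta,z)-K_{n-2}(\zeta,z)$, we obtain
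$$
|q_{n-1}(\zeta)|^2\,\frac{\partial_tQ_{n-1}(\zeta)}{Q_{n-1}(\zeta)}=-\int h\,\big(e^{i\psi/2}XY-Y^2\big)\dd\mu_t.
$$
Thus \eqref{vel} reads
\begin{equation}\label{key0}
K_{n-1}(\zeta,\zeta)\,\varphi'=\tau|q_{n-1}(\zeta)|^2+2\int h\,XY\sin\frac\psi2\dd\mu_t.
\end{equation}
By the reproducing property,
$$
\int X^2\dd\mu_t=K_{n-1}(\zeta,\zeta),\qquad \int e^{i\psi/2}XY\dd\mu_t=\int Y^2\dd\mu_t=K_{n-2}(\zeta,\zeta).
$$
In particular, $XY\sin(\psi/2)$ has integral zero, and $XY\cos(\psi/2)$ has the same integral as $Y^2$. Hence the right sides of \eqref{key} and \eqref{key0} agree.
\end{proof}

The next statement is the circular Markov theorem without a fixed zero. The factors $w$ and $\eta$ in it do not depend on $t$.

\begin{theorem}\label{main}
For each value of $t$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a set $E$ of full $\mu$-measure such that
\begin{equation}\label{M}
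h(\alpha)-h(\beta)\le\tau\tan\frac{\beta-\alpha}{4}\qquad(\alpha,\beta\in E,\quad 0<\beta-\alpha<2\pi).
\end{equation}
\item[(ii)] For every $n\ge2$, every bounded Borel function $w>0$ and every $\eta\in\mathbb S^1$, all the zeros $e^{i\varphi}$ of $P_n(\cdot;\eta b(t);w\mu_t)$ satisfy $\varphi'(t)\ge0$.
\item[(iii)] For some $n\ge 2$, the same is true for every positive trigonometric polynomial $w$ and every $\eta\in\mathbb S^1$.
\end{enumerate}
If these conditions hold and $\tau(t)\ne0$, then $\varphi'(t)>0$ in {\rm(ii)}.
\end{theorem}

\begin{proof}
Assume (i). The factors $w$ and $\eta$ change neither $h$ nor $\tau$, so we may take $w=\eta=1$. Applying \eqref{M} to the pairs $(\alpha,\beta)$ and $(\beta,\alpha+2\pi)$ shows that $\tau\ge0$. If $\tau=0$, it also shows that $h$ is a constant $c$ on $E$, and then $\varphi'=0$ by \eqref{key}.

Let $\tau>0$ and fix a zero $\zeta=e^{i\varphi}$. We claim that there are $c\in\mathbb R$ and $R\ge1$ such that
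\begin{equation}\label{claim}
|A|\le\tau R\quad\text{on }E.
\end{equation}
Given the claim, the integrand in \eqref{key} is at least $\tau(|X|-R|Y|)^2$ on $E$. Since $q_{n-1}(\zeta)\neq0$, the function $X^2-R^2Y^2$ is a trigonometric polynomial of exact degree $n-1$, so it has finitely many zeros on the circle. The support is infinite, and therefore $\varphi'>0$.

To prove the claim, use the coordinate $x=\tan(\psi/4)\in[0,\infty)$. Let $F$ be the image of $E$, and regard $g=h/\tau$ as a function on $F$. Condition \eqref{M} becomes
\begin{equation}\label{Mx}
-\frac{y-x}{1+xy}\le g(y)-g(x)\le\frac{1+xy}{y-x}\qquad(x,y\in F,\quad x<y).
\end{equation}
We have $\sin(\psi/2)=2x/(1+x^2)$ and $\cos(\psi/2)=(1-x^2)/(1+x^2)$. Hence, for $x>0$, the inequality $|A|\le\tau R$ is equivalent to
\begin{equation}\label{env}
U_-(x)\le g(x)-\frac c\tau\le U_+(x),\qquad U_\pm(x)=\frac{p_\pm^2}{x}-p_\mp^2\,x,\quad p_\pm=\frac{R\pm1}{2}.
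\end{equation}

If $0\in F$, take $R=1$ and $c=\tau g(0)$. Then \eqref{env} says that $-x\le g(x)-g(0)\le1/x$, which is a case of \eqref{Mx}. At $x=0$ we have $A=-\tau$, so \eqref{claim} holds.

If $0\notin F$, put $x_-=\inf F$ and $x_+=\sup F$, so that $0\le x_-<x_+\le\infty$. Set $\rho=x_-/x_+\in[0,1)$ and take
$$
R=\frac{1+\rho}{1-\rho},\qquad\text{so that}\qquad p_+=\frac1{1-\rho},\quad p_-=\frac\rho{1-\rho}.
$$
For $0<x<y$, the Cauchy--Schwarz inequality gives
$$
U_\pm(x)-U_\pm(y)=(y-x)\Big(\frac{p_\pm^2}{xy}+p_\mp^2\Big)\ge(p_++p_-)^2\,\frac{y-x}{1+xy}\ge\frac{y-x}{1+xy}.
$$
By the left inequality in \eqref{Mx}, both $g-U_+$ and $g-U_-$ are nondecreasing on $F$. By the right inequality, for $x<y$ in $F$,
$$
(g-U_+)(y)-(g-U_-)(x)\le\Big(x+\frac1y\Big)\Big(\frac{1}{1-x/y}-p_+^2+p_-^2\,\frac yx\Big).
$$
Let $x\to x_-$ and $y\to x_+$ along sequences in $F$, possibly constant ones. The first factor on the right stays bounded. The second tends to zero by the choice of $R$; this includes the case $\rho=0$, where $p_+=1$ and $p_-=0$. By monotonicity we conclude that
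$$
\sup_F\,(g-U_+)\le\inf_F\,(g-U_-).
$$
Any $c/\tau$ between these two numbers satisfies \eqref{env}. This proves the claim, and with it (ii) and the last assertion.

Clearly (ii) implies (iii). Assume (iii). Every point of $\mathbb S^1$ is a zero for a suitable $\eta$. So, by \eqref{vel}, $\Lambda\le\tau$ on $\mathbb S^1$ for each of the families $w\mu_t$. Let $E$ be the set of points $\theta$ of the support at which the $\mu_t$-average of $|h-h(\theta)|$ over $[\theta-\epsilon,\theta+\epsilon]$ tends to zero with $\epsilon$. By the Lebesgue--Besicovitch differentiation theorem, $E$ has full measure, and so it is an infinite subset of the circle.

Take $\alpha,\beta$ as in \eqref{M}, complete $\theta_1=\alpha$, $\theta_2=\beta$ to $n$ points $\theta_k\in E$ that are distinct modulo $2\pi$, and choose masses $m_k>0$. Let $J_k=[\theta_k-\epsilon,\theta_k+\epsilon]$ and $w=\sum_k m_k\mathbf 1_{J_k}/\mu_t(J_k)$. As $\epsilon\to0$, the moments of $w\mu_t$ and their $t$-derivatives (with $w$ held fixed) tend to
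$$
\sum_k m_ke^{-ij\theta_k}\qquad\text{and}\qquad\sum_k m_kh(\theta_k)e^{-ij\theta_k}.
$$
Each such $w$ is a limit of positive trigonometric polynomials in $L^1((1+|h|)\mu_t)$. The value $\Lambda(\zeta)$ depends continuously on the moments and their derivatives. Hence $\Lambda\le\tau$ also holds for the $n$-point measure with $m_k'=h(\theta_k)m_k$.

For this measure $r_k'=-h(\theta_k)r_k$, and \eqref{atomic} gives, for $\zeta$ different from the $z_k$,
\begin{equation}\label{Lam}
\Lambda(\zeta)=-2\Ima\frac{\sum_k r_kh(\theta_k)\,\zeta/(\zeta-z_k)}{\sum_k r_k\,\zeta/(\zeta-z_k)}.
\end{equation}
Take $\zeta=e^{i(\alpha+\beta)/2}$, having chosen $z_3,\dots,z_n$ different from this point. With $\kappa=\cot((\beta-\alpha)/4)>0$, we have $\zeta/(\zeta-z_1)=(1-i\kappa)/2$ and $\zeta/(\zeta-z_2)=(1+i\kappa)/2$. Put $r_1=r_2=1$ and let the other $r_k$ tend to zero. Then $\Lambda(\zeta)\to\kappa\,(h(\alpha)-h(\beta))$, and \eqref{M} follows.
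\end{proof}

When $h=0$ we recover \cite[Proposition 3.2]{C22}, in which only $b$ varies. When the support has no gaps, the condition simplifies.

\begin{coro}\label{full}
If $h(\theta)+\tau\theta/4$ is nondecreasing on a periodic set $E\subset\mathbb R$ of full measure, then {\rm(i)--(iii)} hold. The converse is true when the support of $\mu$ is $\mathbb S^1$. In that case, for $h\in C^1(\mathbb S^1)$, the three conditions are equivalent to
$$
\tau\ge4\max_\theta\Big(-\frac{\partial h}{\partial\theta}\Big).
$$
\end{coro}

\begin{proof}
Monotonicity and the periodicity of $h$ give $\tau\ge0$, and then \eqref{M} follows from $x\le\tan x$ on $[0,\pi/2)$. Conversely, if the support is $\mathbb S^1$, the set $E$ in (i) is dense. Given $\alpha<\beta$ in $E$, partition $[\alpha,\beta]$ by points of $E$ and add the inequalities \eqref{M}. As the mesh tends to zero we get $h(\alpha)-h(\beta)\le\tau(\beta-\alpha)/4$.
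\end{proof}

\begin{obs}
If the support is $\mathbb S^1$ and $n\ge3$, it is enough to take $\eta=1$ in (iii). Indeed, suppose that \eqref{M} fails for two Lebesgue points $\alpha,\beta$. In the last limit of the proof of Theorem \ref{main}, \eqref{Lam} tends to a function that is independent of $z_3,\dots,z_n$ and exceeds $\tau$ on an open arc $J$. Moreover,
$$
B(z)\to B_0(z)\prod_{k\ge3}(-z_k),\qquad B_0(z)=z\,\frac{z-a}{1-\overline az},\quad a=\frac{z_1+z_2}2.
$$
Both limits are locally uniform on $\mathbb S^1$ away from the $z_k$. Fix $z_4,\dots,z_n$. The map $\zeta\mapsto-\overline b/(B_0(\zeta)\prod_{k\ge4}(-z_k))$ reverses orientation, so we may replace $J$ by a subarc that is disjoint from its image and avoids the points already chosen. Since $E$ is dense, we may choose $z_3$ in that image. The limit of $B$ then crosses the value $\overline b$ in $J$. For small $r_3,\dots,r_n$ and a sufficiently good approximation $w$, the polynomial $P_n(\cdot;b;w\mu_t)$ therefore has a zero at which $\Lambda>\tau$, that is, $\varphi'<0$.
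\end{obs}

By \eqref{sum}, $\tau$ is the sum of the velocities of the zeros. Conformal invariance allows us to use weighted sums as well.

\begin{coro}\label{mob}
Let $a\in\mathbb D$, $\mathcal P_a(\theta)=(1-|a|^2)/|e^{i\theta}-a|^2$ and $\tau_a=\sum_j\mathcal P_a(\varphi_j)\varphi_j'$. If $\tau_a>0$ and
$$
h(\theta)+\frac{\tau_a}{4}\int_0^\theta\mathcal P_a(s)\dd s
$$
is nondecreasing on $\mathbb R$, then $\varphi_j'>0$ for all $j$.
\end{coro}

\begin{proof}
Let $M(z)=(z-a)/(1-\overline az)$, and let $\nu_t$ be the image of $|1-\overline az|^{2n-2}\mu_t$ under $M$. The map $f\mapsto(1-\overline az)^{n-1}f(M(z))$ is an isometry from the polynomials of degree at most $n-1$ in $L^2(\nu_t)$ onto those in $L^2(\mu_t)$. So on $\mathbb S^1$ the kernels $K_{n-1}(\zeta,z;\mu_t)$ and $K_{n-1}(M(\zeta),M(z);\nu_t)$ differ by a nonvanishing factor. Consequently the points $M(e^{i\varphi_j})$ are the zeros of a POPUC for $\nu_t$. The derivative of $\arg M(e^{i\theta})$ is $\mathcal P_a$, so their velocities add up to $\tau_a$. The logarithmic derivative of the new weight is $h\circ M^{-1}$. Now apply Corollary \ref{full} and Theorem \ref{main} to $\nu_t$.
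\end{proof}

\begin{obs}\label{limit}
A fixed zero corresponds to letting $a$ tend to the circle. Let $1$ be a zero at the given $t$, with angular velocity $u$, and let $h$ be nondecreasing on $(0,2\pi)$. Apply \eqref{key0} first at $1$, to find $\tau$, and then at the other zeros. This shows that the velocities are continuous linear functions of $(h,u)\in L^1(\mu_t)\times\mathbb R$. By truncation we may therefore take $h$ bounded. Replace $h$ by its linear interpolants on $[-\epsilon,0]$ and $[0,\epsilon]$, whose slopes are $O(1/\epsilon)$. For fixed $u>0$ and $a=1-\epsilon$, we have $\tau_a\sim2u/\epsilon$, and $\mathcal P_a\ge1/(2\epsilon)$ on $[-\epsilon,\epsilon]$. So Corollary \ref{mob} applies for small $\epsilon$. Letting $\epsilon\to0$ and then $u\to0$ gives $\varphi_j'\ge0$ when the zero at $1$ is fixed. Strict inequality is covered by Theorem \ref{moving} below.
\end{obs}

Two measures can now be compared without the common zero required in \cite[Corollary 3.2]{C22}. The bounds depend neither on the degree nor on the measure.

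\begin{coro}\label{comp}
Let $L>0$, and let $g$ be a positive periodic function such that $e^{L\theta}g(\theta)$ is nondecreasing on $\mathbb R$. Let $e^{i\theta_j}$ be the zeros of $P_n(\cdot;b;\mu)$. Then the zeros of $P_n(\cdot;e^{-4iL}b;g\mu)$ and of $P_n(\cdot;b;g\mu)$ can be written as $e^{i\widetilde\theta_j}$ and $e^{i\widehat\theta_j}$, respectively, with
$$
\theta_j<\widetilde\theta_j,\qquad\sum_{j=1}^n(\widetilde\theta_j-\theta_j)=4L,\qquad\sum_{j=1}^n|\widehat\theta_j-\theta_j|\le8L.
$$
\end{coro}

\begin{proof}
The hypothesis implies that $\log g$ is bounded. Take $\omega=g^t$ and $b(t)=e^{-4iLt}b$, and let $t$ run from $0$ to $1$. Corollary \ref{full}, Theorem \ref{main} and \eqref{sum} give the first two assertions. Next keep the measure $g\mu$ fixed and turn the parameter back to $b$. By \eqref{vel} and \eqref{sum}, all the zeros move clockwise, by a total angle $4L$.
\end{proof}

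We now let the mass move. Let $I\subset(0,2\pi)$ be an open interval, let $h$ and $v$ be real Borel functions on $I$, and let $u\in\mathbb R$. We call a family $\mu_t$ of finite positive measures \emph{admissible} if $\mu_{t_0}$ is carried by $I$ and has infinite support, $h,v\in L^1(\mu_{t_0})$, and
\begin{equation}\label{transport}
\frac{\mathrm d}{\mathrm dt}\int f\dd\mu_t\,\Big|_{t=t_0}=\int(hf+vf')\dd\mu_{t_0}
\end{equation}
for every trigonometric polynomial $f$. Thus the mass at $\theta$ grows at the relative rate $h(\theta)$ and travels with velocity $v(\theta)$. For point masses $m_k(t)$ at $\theta_k(t)$, this corresponds to $m_k'=h(\theta_k)m_k$ and $\theta_k'=v(\theta_k)$. A varying weight corresponds to $v=0$.

We consider the POPUC of degree $n$ that vanishes at $e^{i\varphi_0(t)}$, where $\varphi_0(t_0)=0$ and $\varphi_0'(t_0)=u$, and we call its other $n-1$ zeros \emph{free}. For $\theta\ne\gamma$ in $I$, put
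\begin{align*}
G(\theta,\gamma)&=\big(v(\theta)-v(\gamma)\big)\cot\frac{\theta-\gamma}2,\\
H_\gamma(\theta)&=h(\theta)+\frac{v(\theta)-u}{2}\cot\frac\theta2+(n-2)\,G(\theta,\gamma).
\end{align*}

\begin{theorem}\label{moving}
Fix $n\ge2$. Suppose that $v\ge0$ and that
\begin{equation}\label{T}
H_\gamma(\alpha)-H_\gamma(\beta)\le\frac{\big(v(\alpha)+v(\beta)\big)\cos\dfrac{\beta-\alpha}2+2\sqrt{v(\alpha)v(\beta)}}{2\sin\dfrac{\beta-\alpha}2}
\end{equation}
for all distinct $\alpha,\beta,\gamma\in I$ with $\alpha<\beta$. Then, for every admissible family, every free zero $e^{i\varphi}$ satisfies $\varphi'(t_0)\ge0$. If \eqref{T} is always strict, then $\varphi'(t_0)>0$.

Conversely, if $v$ is continuous and $\varphi'(t_0)\ge0$ for all free zeros of all admissible families, then $v\ge0$ and \eqref{T} holds.
\end{theorem}

\begin{proof}
For $\alpha<\varphi<\beta$, put
$$
S(\alpha,\varphi,\beta)=\frac{v(\alpha)}2\cot\frac{\varphi-\alpha}2+\frac{v(\beta)}2\cot\frac{\beta-\varphi}2.
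$$
With $d=(\beta-\alpha)/2$ and $y=\sin\frac{\beta-\varphi}2/\sin\frac{\varphi-\alpha}2$, the two cotangents equal $(\cos d+y)/\sin d$ and $(\cos d+1/y)/\sin d$. As $\varphi$ varies, $y$ ranges over $(0,\infty)$. So, for $v\ge0$, the right side of \eqref{T} is $\inf_\varphi S(\alpha,\varphi,\beta)$.

Assume $v\ge0$ and \eqref{T}. Let $\varphi,\gamma_1,\dots,\gamma_{n-2}\in(0,2\pi)$ be the arguments of the free zeros, and set
$$
f(\theta)=\sin\frac{\theta-\varphi_0}2\,\sin\frac{\theta-\varphi}2\,W(\theta),\qquad W(\theta)=\prod_{k=1}^{n-2}\sin^2\frac{\theta-\gamma_k}2.
$$
This is a trigonometric polynomial of degree $n-1$, and $\int f\dd\mu_t=0$ for $t$ near $t_0$ by \eqref{quad}. At $t_0$ it has the sign of $\theta-\varphi$ on $(0,2\pi)$, apart from the $\gamma_k$. Let $I'$ be $I$ with the free zeros removed. It follows that $\mu_{t_0}$ charges $I'$ on both sides of $\varphi$. In particular $\varphi\in I$, and likewise every $\gamma_k\in I$.

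Differentiate $\int f\dd\mu_t=0$ at $t_0$, using \eqref{transport}. By \eqref{quad}, with $\lambda$ the quadrature weight at $\varphi$,
$$
D:=-\int\partial_\varphi f\dd\mu_{t_0}=\frac\lambda2\,W(\varphi)\sin\frac\varphi2>0,\qquad\int\partial_{\gamma_k}f\dd\mu_{t_0}=0.
$$
The second identity allows us to replace the unknown velocity $\gamma_k'$ by any number, and we choose $v(\gamma_k)$. Thus
$$
D\varphi'=\int\Big(hf+v\,\partial_\theta f+u\,\partial_{\varphi_0}f+\sum_kv(\gamma_k)\,\partial_{\gamma_k}f\Big)\dd\mu_{t_0}.
$$
The integrand vanishes at each $\gamma_k$ and equals $\frac12v(\varphi)W(\varphi)\sin\frac\varphi2\ge0$ at $\varphi$. On $I'$ it equals $f\Phi$, where
\begin{equation}\label{Phi}
\Phi(\theta)=h(\theta)+\frac{v(\theta)-u}2\cot\frac\theta2+\sum_kG(\theta,\gamma_k)+\frac{v(\theta)}2\cot\frac{\theta-\varphi}2.
\end{equation}
Without its last term, $\Phi$ is the average of the functions $H_{\gamma_k}$ (for $n=2$ it is $H_\gamma$, which does not depend on $\gamma$). So \eqref{T} gives $\Phi(\alpha)\le\Phi(\beta)$ for all $\alpha,\beta\in I'$ with $\alpha<\varphi<\beta$. Hence there is a constant $c$ with $f\cdot(\Phi-c)\ge0$ on $I'$, and
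$$
D\varphi'\ge\int_{I'}f\cdot(\Phi-c)\dd\mu_{t_0}\ge0.
$$
If $\varphi'=0$, then $\Phi=c$ at points on both sides of $\varphi$. This is impossible when \eqref{T} is strict.

For the converse, note first that the hypothesis extends to $n$ point masses in $I$ that grow and move according to $h$ and $v$. To see this, add $\epsilon$ times an infinite summable family of such masses, placed on a set where $h$ and $v$ are bounded, and let $\epsilon\to0$. The velocities depend continuously on the moments and their derivatives.

Take distinct points $\alpha,\varphi,\beta,\gamma_1,\dots,\gamma_{n-2}$ of $I$ with $\alpha<\varphi<\beta$, and place the masses at $\theta_1=\alpha$, $\theta_2=\beta$ and $\theta_{k+2}=\gamma_k$. By \eqref{atomic}, $e^{i\varphi}$ is a free zero if and only if
$$
\sum_{k=1}^ns_k=0,\qquad s_k=\frac{r_k}{\sin\frac{\theta_k-\varphi_0}2\,\sin\frac{\theta_k-\varphi}2}.
$$
Differentiating this equation, and using the definition of $r_k$, we get
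$$
\sum_{k=1}^ns_k\Big(h(\theta_k)+\sum_{l\ne k}G(\theta_k,\theta_l)+\frac{v(\theta_k)-u}2\cot\frac{\theta_k}2+\frac{v(\theta_k)-\varphi'}2\cot\frac{\theta_k-\varphi}2\Big)=0.
$$
We can choose positive $r_k$ with $\sum s_k=0$ so that $(s_1,\dots,s_n)$ tends to $(-1,1,0,\dots,0)$. Since $G$ is symmetric, the terms $G(\alpha,\beta)$ cancel in the limit, and
$$
\varphi'\longrightarrow\frac{2\big(\Phi(\beta)-\Phi(\alpha)\big)}{\cot\frac{\varphi-\alpha}2+\cot\frac{\beta-\varphi}2},
$$
with $\Phi$ as in \eqref{Phi}. The denominator is positive, so $\Phi(\alpha)\le\Phi(\beta)$. Letting every $\gamma_k$ tend to $\gamma$, we obtain $H_\gamma(\alpha)-H_\gamma(\beta)\le S(\alpha,\varphi,\beta)$ for all $\varphi\in(\alpha,\beta)$. Letting $\varphi\to\alpha$ shows that $v(\alpha)\ge0$ for every $\alpha\in I$. Taking the infimum over $\varphi$ then gives \eqref{T}.
\end{proof}

\begin{obs}
For $u=v=0$ and $I=(0,2\pi)$, condition \eqref{T} says that $h$ is nondecreasing. This gives \cite[Theorem 3.1]{C22} without its continuity assumptions, and a converse. (A mass at the fixed zero may be deleted, since it changes $K_{n-1}(1,\cdot)$ only by a constant factor.) Differentiating an orthogonality relation is Markov's method. For moving masses it was used on the real line by Castillo, Costa and Rafaeli \cite{CCR}, in connection with a problem of Ismail \cite[Problem 24.9.1]{I05}, and on the circle in \cite{GS24}. The additional steps here are the replacement of $\gamma_k'$ by $v(\gamma_k)$, the elimination of the zeros from the condition, and the proof of necessity.
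\end{obs}

The theorem also determines how badly monotonicity can fail for an arbitrary $h$.

\begin{coro}
Let $u=v=0$ and $n\ge2$. The infimum of $\varphi'(t_0)$ over all free zeros of all admissible families equals
$$
-\sup_{\alpha,\beta\in I,\ \alpha<\beta}\ \max\{h(\alpha)-h(\beta),0\}\,\tan\frac{\beta-\alpha}4.
$$
\end{coro}

\begin{proof}
Rotate the measure and the zeros with constant angular velocity $V$. This replaces $u$ and $v$ by $V$, and $\varphi'$ by $\varphi'+V$. By Theorem \ref{moving}, the inequality $\varphi'+V\ge0$ always holds if and only if $V\ge0$ and $h(\alpha)-h(\beta)\le V\cot((\beta-\alpha)/4)$ for all $\alpha<\beta$ in $I$.
\end{proof}

Unlike \eqref{M}, condition \eqref{T} depends on the degree. If it is required for all degrees, the semicircle is a threshold.

\begin{coro}
Let $v$ be continuous. The free zeros of all admissible families satisfy $\varphi'(t_0)\ge0$ in every degree if and only if they do so for $n=2$ and $G(\cdot,\gamma)$ is nondecreasing on $I\setminus\{\gamma\}$ for each $\gamma\in I$. There are data $(h,v,u)$ with this property and with $v$ nonconstant if and only if the length of $I$ is at most $\pi$.
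\end{coro}

\begin{proof}
The first assertion holds because \eqref{T} is affine in $n$.

Suppose that $I$ is longer than $\pi$ and that each $G(\cdot,\gamma)$ is nondecreasing. For $\alpha,\beta\in I$ with $\beta-\alpha>\pi$,
$$
0=G(\alpha+\pi,\alpha)\le G(\beta,\alpha)=G(\alpha,\beta)\le G(\beta-\pi,\beta)=0,
$$
so $v(\alpha)=v(\beta)$. Thus $v$ takes one and the same value near both ends of $I$. For $\gamma$ close to an end, the monotone function $G(\cdot,\gamma)$ vanishes near both ends, and hence everywhere. So $v$ is constant.

If $I$ has length at most $\pi$ and midpoint $\theta_*$, take $v(\theta)=1-\cos(\theta-\theta_*)$. Then $G(\theta,\gamma)=\sin(\theta-\theta_*)+\sin(\gamma-\theta_*)$ increases with $\theta\in I$. For $u=0$, $h=-\frac v2\cot\frac\theta2$ and $n=2$, the left side of \eqref{T} is zero and the right side is nonnegative.
\end{proof}

We have not determined the exact condition for moving masses when $b(t)$ is prescribed instead of a zero.

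\section{Examples}\label{examples}

In each example $\eta\in\mathbb S^1$ and $n\ge2$ are arbitrary, and the monotonicity persists if the weight is multiplied by a bounded positive function independent of the parameter.

\subsection{Bernstein--Szeg\H{o} weights}
For $0<r<1$, let
$$
\omega(\theta;t)=\frac{1-r^2}{|1-re^{i(\theta+t)}|^2},\qquad\mathrm d\mu=\mathrm d\theta.
$$
The hypotheses of \cite{C22} fail for this parameter in the cases examined in \cite[Section 4.1]{C22}. Here
$$
-\frac{\partial h}{\partial\theta}=2\Rea\sum_{k\ge1}kr^ke^{ik(\theta+t)},
$$
whose maximum is $2r/(1-r)^2$. So all the zeros of $P_n(\cdot;\eta e^{-i\tau t};\mu_t)$ move strictly counterclockwise if $\tau\ge8r/(1-r)^2$. By Corollary \ref{full}, no smaller $\tau$ works for all the measures $w\mu_t$. For the weight $e^{t\cos\theta}$, the same argument gives the threshold $\tau=4$.

\subsection{Jacobi--Szeg\H{o} weights}
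For $r>-1/2$, let
$$
\mathrm d\mu_t=e^{(\pi-\theta)t}\Big(\sin\frac\theta2\Big)^{2r}\dd\theta\qquad(0\le\theta<2\pi).
$$
With a zero fixed at $1$, the other zeros move clockwise as $t$ increases \cite[Section 4.3]{C22}. However, if $h=\pi-\theta$ is extended periodically, then $h(\theta)+\theta$ is a nondecreasing step function on $\mathbb R$. So all the zeros of $P_n(\cdot;\eta e^{-4it};\mu_t)$ move strictly counterclockwise.

This family alone shows that the constant $4$ is best possible. Indeed,
$$
Q_1(z)=z+\frac{r-it}{r+1+it}.
$$
For $n=2$ and $t=0$ we find $\Lambda(-1)=(4r+2)/(r+1)$, which tends to $4$ as $r\to\infty$.

\subsection{Weights on an arc}
Let the support of $\mu$ be the arc $0\le\theta\le\ell$, with $\ell<2\pi$. Let $h$ be continuous and nondecreasing there, as in Markov's original hypothesis. For $0\le\alpha<\beta\le\ell$, condition \eqref{M} for the pair $(\beta,\alpha+2\pi)$ reads $h(\beta)-h(\alpha)\le\tau\cot((\beta-\alpha)/4)$, and it implies the condition for the pair $(\alpha,\beta)$. Hence (i)--(iii) hold exactly when
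$$
\tau\ge\big(h(\ell)-h(0)\big)\tan\frac\ell4 .
$$
The conclusion covers all the zeros, including any in the gap of the support.

\end{document}
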